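\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RC}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Quadratic Lower Bounds on Randomized Communication of Total Boolean Functions in terms of Approximate Spectral Norm}
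\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every large $m$ there is a total Boolean function $\varphi$ of approximate spectral norm $O(m)$ such that $\varphi(x\oplus y)$ has randomized communication complexity $\Omega(m^2)$. Hence the quadratic upper bounds on randomized communication in terms of approximate spectral norm, approximate factorization norm and inverse discrepancy are all tight for total functions, up to constant factors. The previous lower bounds known to us for total functions are linear. We obtain the result by showing that the promise of any partial two-party function can be replaced by a total test of constant cost, without making the function easier.
\end{abstract}

\section{Introduction}

Several analytic measures of a Boolean function bound its randomized communication complexity from above. This article asks whether those bounds can be improved for \emph{total} functions, that is, functions defined on all inputs. Our main measure is the following.

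\begin{definition}[Spectral norm and approximate spectral norm]
The \emph{spectral norm} of a function $g:\F_2^n\to\R$ with Fourier expansion $g=\sum_\gamma\widehat g(\gamma)\chi_\gamma$ is $\|\widehat g\|_1:=\sum_\gamma|\widehat g(\gamma)|$. The \emph{approximate spectral norm} of $\varphi:\F_2^n\to\{0,1\}$ is
\[
\|\widehat\varphi\|_{1,1/3}:=\min\{\|\widehat g\|_1:\ |g(z)-\varphi(z)|\le 1/3\text{ for all }z\}.
\]
\end{definition}

Write $\RC_\delta$ for public-coin communication complexity with error $\delta$, and let $\RC=\RC_{1/3}$. For a non-constant $\varphi$, the matrix $M(x,y)=\varphi(x\oplus y)$ satisfies
\begin{equation}\label{eq:chain}
\RC(M)\ \lesssim\ \disc(M)^{-2}\ \lesssim\ \gamma_{2,1/3}(M)^2\ \le\ \|\widehat\varphi\|_{1,1/3}^2 ,
\end{equation}
where $\lesssim$ hides an absolute constant. Here $\disc$ is the discrepancy, minimized over input distributions, and $\gamma_{2,1/3}$ is the approximate factorization norm. The bound by the spectral norm goes back to Grolmusz~\cite{Gro}. The first two inequalities hold for every non-constant Boolean matrix; see Linial and Shraibman~\cite{LS1,LS2}.

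For partial functions the square is necessary, by the Gap Hamming lower bound of Chakrabarti and Regev~\cite{CR}. For total functions the best examples known to us are linear. The \emph{sink function} of Chattopadhyay, Mande and Sherif~\cite{CMS} has spectral norm at most $m$, and its xor function requires $\Omega(m)$ bits. Set disjointness gives a linear relation to $1/\disc$.

Whether totality removes the square also bears on a problem of Lovett. A matrix of approximate rank $r$ has $\gamma_{2,1/3}=O(\sqrt r)$. So a near-linear bound in $\gamma_{2,1/3}$ for total functions would give protocols of cost $\sqrt r\cdot\mathrm{polylog}\,r$, which is Problem~6.1 of~\cite{Lov}.

Our main result shows that totality gives no improvement.

\begin{theorem}\label{thm:main}
For every sufficiently large integer $m$ there is a total function $\varphi:\F_2^n\to\{0,1\}$, for some $n$, such that
\[
\|\widehat\varphi\|_{1,1/3}=O(m)\qquad\text{and}\qquad \RC\bigl(\varphi(x\oplus y)\bigr)=\Omega(m^2).
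\]
\end{theorem}

Thus all four quantities in \eqref{eq:chain} are $\Theta(m^2)$ for this function. So is its randomized parity decision tree complexity, since a parity query costs two bits of communication and Grolmusz's sampling algorithm uses only parity queries.

The theorem is proved using a general way of removing promises. Say that a real matrix on $\cA\times\cB$ has \emph{weight at most $C$} if it equals $\sum_i c_iA_i(\xi)B_i(\eta)$, where the $A_i,B_i$ are $\pm1$-valued and $\sum_i|c_i|\le C$.

\begin{theorem}\label{thm:total}
Let $X,Y$ be finite sets, $P\subseteq X\times Y$, $t\in\mathbb N$ and $\eps>0$. There are finite sets $\cA,\cB$, maps $\xi\mapsto x_\xi$ from $\cA$ to $X$ and $\eta\mapsto y_\eta$ from $\cB$ to $Y$, and a total function $V:\cA\times\cB\to\{0,1\}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $V(\xi,\eta)=1$, then $(x_\xi,y_\eta)\in P$.
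\item For every $j\ge1$ there is a matrix $V_j$ of weight at most $2^j$ which equals $1$ where $V=1$, and lies in $[0,2^{-j}]$ elsewhere.
\item Given $f:P\to\{0,1\}$, define the total function $F$ to be $f(x_\xi,y_\eta)$ where $V=1$, and $0$ elsewhere. Then $\RC_\delta(F)\ge\min\{t,\RC_{\delta+\eps}(f)\}$ for every $\delta$.
\end{enumerate}
\end{theorem}

The number of variables in Theorem~\ref{thm:main} is enormous compared with $m$. This does not matter for \eqref{eq:chain}, which does not involve the input length. It does mean that we do not rule out improvements with a factor depending on $n$. Nor do we settle Lovett's problem itself, since we have no useful bound on the approximate rank of our functions.

\paragraph{Proof Idea:} We give the players xor-shares of a proof that their inputs satisfy the promise. The tensor test of Arora et al.~\cite{ALMSS} checks such a proof at constant cost, as in the fully linear proofs of Boneh et al.~\cite{BBCGI}. The difficulty is that the proof may reveal the answer. Cheat sheets~\cite{ABK,ABB} deal with this by hiding the proof in one of many cells. But the number of cells has to be at least the desired lower bound, and the natural approximating function pays for every cell in its norm.

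We use a single proof, and make it useless to the players. Every promise can be written as $\ip\alpha\beta=0$ over $\F_3$. We split $\alpha$ and $\beta$ into $K$ additive shares each, and certify the equation by a random flow on a $K\times K$ grid. Adding a multiple of $\alpha$ to one of its shares changes only one row of the grid. As a result the encoded proof is a quadratic function, over $\F_2$, of the set of shares changed, while the hidden vector depends on the size of that set modulo $3$. We show that a short protocol cannot benefit from this dependence. For any fixed protocol, the players can therefore start from a public proof of $\ip00=0$ and convert it, without communicating, into inputs on which the protocol behaves as it does on real ones.

Hiding a computation from bounded communication by secret sharing is the subject of Goyal et al.~\cite{GIMSS}. Our conversion step is a form of the dense model argument~\cite{GT,RTTV}.

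Finally, the test in Theorem~\ref{thm:total} has constant error. So we need a hard partial function whose approximation stays bounded outside the promise. We obtain one by restricting the problem of detecting correlation to a random set of inputs.

\section{Preliminaries}

The characters of $\F_2^n$ are $\chi_\gamma(z)=(-1)^{\gamma\cdot z}$. The spectral norm is submultiplicative and bounds the maximum absolute value. The weight of matrices is submultiplicative under entrywise products. We write $|\sigma|$ for the Hamming weight of $\sigma$, and $\omega=e^{2\pi i/3}$.

The output of a protocol is determined by its transcript and public coins. In a \emph{$T$-bit alternating protocol} the players send one bit each in turn, $T$ bits in all, and the last bit is the output. A protocol of cost $t$ can be made alternating with $2t+2$ bits.

We use two published results. The first is due to Hadar, Liu, Polyanskiy and Shayevitz. It is also the coin theorem for xor functions of Girish, Sinha, Tal and Wu.

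\begin{theorem}[\cite{HLPS,GSTW}]\label{thm:coin}
There is an absolute constant $C_0$ with the following property. For $0\le\rho\le1/2$, let $\Pr_\rho$ be the distribution on pairs $p,p'\in\{\pm1\}^L$ with density $\prod_k(1+\rho p_kp'_k)$ relative to the uniform distribution. Every protocol $\Pi$ of cost $T$ satisfies
\[
\bigl|\Pr\nolimits_\rho[\Pi=1]-\Pr\nolimits_0[\Pi=1]\bigr|\le C_0\,\rho\sqrt T .
\]
\end{theorem}

\begin{theorem}[Vector contraction, Maurer~\cite{Mau}]\label{thm:maurer}
Let $H:\R^k\to\R$ be $\ell$-Lipschitz in the Euclidean norm, and let $\mathcal U$ be a finite set of tuples $(u_1,\dots,u_N)$ of vectors in $\R^k$. With independent uniform signs $\epsilon_i$ and $\epsilon_{i\pi}$,
\[
\E\max_{u\in\mathcal U}\sum_{i}\epsilon_iH(u_i)\le\sqrt2\,\ell\ \E\max_{u\in\mathcal U}\sum_{i}\sum_{\pi=1}^k\epsilon_{i\pi}u_{i\pi}.
\]
\end{theorem}

We also need the standard fact that moments control couplings.

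\begin{claim}\label{claim:moments}
For all $J$ and $\eps'>0$ there are $r$ and $\delta'>0$ with the following property. If two random vectors in $[0,1]^J$ have all their mixed moments of degree at most $r$ within $\delta'$ of each other, then they have a coupling with expected $\ell_1$ distance at most $\eps'$.
\end{claim}
\begin{proof}
Otherwise take a counterexample for each $r$, with $\delta'=1/r$, and pass to a subsequence along which both laws converge weakly. The limits have equal moments, so they coincide by the Weierstrass theorem. On a compact space, weak convergence implies convergence in transportation distance, a contradiction.
\end{proof}

The last preliminary is the estimate on which the hiding property rests. Its proof is Bergelson's PET induction~\cite{Ber}, used as in Frantzikinakis~\cite{Fra} to bound the correlation with a weight. It ends with the Gowers norm computation for counting modulo $3$ from Viola and Wigderson~\cite{VW}.

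\begin{proposition}\label{prop:pet}
For every $r\ge1$ there is $d=d(r)$ with the following property. Let $Z$ be a finite vector space over $\F_2$, let $g_1,\dots,g_r:Z\to[-1,1]$, and let $z_1,\dots,z_r:\F_2^K\to Z$ be polynomial maps of degree at most $2$. Then
\[
\Bigl|\E_{\sigma\in\F_2^K,\,s\in Z}\ \omega^{|\sigma|}\prod_{j=1}^r g_j\bigl(s+z_j(\sigma)\bigr)\Bigr|\le\bigl(1-2^{-d-1}\bigr)^{K/2^d}.
\]
\end{proposition}
\begin{proof}
Consider more generally an average
\[
I=\E_{\sigma,s}\,W(\sigma)\prod_jg_j(s+z_j(\sigma)),\qquad |W|\equiv1 .
\]
Say that it has \emph{type} $(r_1,\dots,r_\mu)$ if its factors are divided into classes of these sizes, and any two maps $z_j$ in one class differ by an affine map. Empty classes are discarded. The average in the statement has type $(1,\dots,1)$.

Let $z_1$ belong to the first class, and put $z'_j=z_j+z_1$. Replace $s$ by $s+z_1(\sigma)$, so that the factor $g_1(s)$ no longer depends on $\sigma$. The Cauchy--Schwarz inequality in $s$ gives $|I|^2\le\E_u|I_u|$, where
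\[
I_u=\E_{\sigma,s}\,\Delta_uW(\sigma)\prod_{j\ne1}g_j\bigl(s+z'_j(\sigma+u)\bigr)\,g_j\bigl(s+z'_j(\sigma)\bigr)
\]
and $\Delta_uW(\sigma)=W(\sigma+u)\overline{W(\sigma)}$.

Fix $u$. If $j$ is in the first class, then $z'_j$ is affine. Hence $z'_j(\sigma+u)+z'_j(\sigma)$ is constant, and the two factors with index $j$ merge into one $[-1,1]$-valued function of $s+z'_j(\sigma)$. If $j$ is in another class, then $z'_j(\sigma+u)+z'_j(\sigma)$ is affine, so both factors can stay in that class. Thus $I_u$ has type $(r_1-1,2r_2,\dots,2r_\mu)$.

Repeating this step empties the first class, then the second, and so on. No factors remain after some number $d$ of steps, which depends only on $r$. By Jensen's inequality,
\[
|I|^{2^d}\le\E_{u_1,\dots,u_d}\bigl|\E_\sigma\Delta_{u_1}\cdots\Delta_{u_d}W(\sigma)\bigr| .
\]
For $W(\sigma)=\omega^{|\sigma|}$ the inner average is a product over the $K$ coordinates. A coordinate in which some $u_i$ vanishes contributes $1$. In a coordinate in which all $u_i$ equal $1$, the iterated derivative takes the two values $\omega$ and $\omega^{-1}$, and contributes $-1/2$. So the right side equals $(1-2^{-d-1})^K$.
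\end{proof}

\section{Removing the Promise}

In this section we prove Theorem~\ref{thm:total}. Let $E=\F_3^X$, with standard basis $(e_x)_{x\in X}$, and put
\[
\alpha(x)=e_x,\qquad \beta(y)=\sum_{x:\,(x,y)\notin P}e_x .
\]
Then $\ip{\alpha(x)}{\beta(y)}=0$ if and only if $(x,y)\in P$.

Let $K\ge2$ be a parameter, to be fixed at the end of the section. A \emph{sharing} of $\alpha\in E$ is a tuple $a=(a_k)_{k\in\Z_K}$ of vectors in $E$ with sum $\alpha$. A \emph{flow} for two sharings $a,b$ is a pair of arrays $h,v\in\F_3^{\Z_K\times\Z_K}$ such that
\begin{equation}\label{eq:flow}
h_{k,l+1}-h_{k,l}+v_{k+1,l}-v_{k,l}=\ip{a_k}{b_l}\qquad\text{for all }k,l\in\Z_K .
\end{equation}

\begin{observation}\label{obs:flow}
Sharings $a$ of $\alpha$ and $b$ of $\beta$ have a flow if and only if $\ip\alpha\beta=0$.
\end{observation}

Indeed, the right sides of \eqref{eq:flow} add up to $\ip\alpha\beta$. Since the grid is connected, the left sides range over exactly the arrays with sum zero.

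We encode a flow in binary. Let $\Lambda$ be the set of tuples $(e,e',c_1,c_2,c_3,c_4)\in E^2\times\F_3^4$ satisfying $c_2-c_1+c_4-c_3=\ip e{e'}$. The \emph{state} of the cell $(k,l)$ is
\[
(a_k,\,b_l,\,h_{k,l},\,h_{k,l+1},\,v_{k,l},\,v_{k+1,l})\in\Lambda .
\]
Let $w$ be the vector over $\F_2$, indexed by $\Z_K^2\times\Lambda$, in which $w_{k,l,\lambda}=1$ exactly when the cell $(k,l)$ has state $\lambda$. The \emph{witness} of the flow is the matrix
\[
z(a,b,h,v):=ww^{\mathsf T}.
\]
Let $Z$ be the space of all matrices of this size over $\F_2$. A \emph{view} of $\alpha$ is a pair $(a,s)$, where $a$ is a sharing of $\alpha$ and $s\in Z$. The following procedure generates a pair of views.

\begin{itemize}
\item[] \textsc{Sample-views}$(\alpha,\beta)$
\item[] Input: $\alpha,\beta\in E$ with $\ip\alpha\beta=0$.
\begin{enumerate}
\item Choose independent uniform sharings $a$ of $\alpha$ and $b$ of $\beta$.
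\item Choose a uniform flow $(h,v)$ for $a,b$.
\item Choose a uniform $s\in Z$, and set $s'\gets s+z(a,b,h,v)$.
\item Give Alice the view $(a,s)$ and Bob the view $(b,s')$.
\end{enumerate}
\end{itemize}

Notation: $\cD(\alpha,\beta)$ is the distribution of the output. Under it, Alice's view is a uniform view of $\alpha$ and Bob's is a uniform view of $\beta$. We define
\[
\cA=\{(x,a,s):(a,s)\text{ is a view of }\alpha(x)\},\qquad
\cB=\{(y,b,s'):(b,s')\text{ is a view of }\beta(y)\}.
\]
The maps to $X$ and $Y$ take the first coordinate. We set $V=1$ exactly when $s+s'$ is the witness of some flow for $a,b$.

\begin{lemma}\label{lem:test}
The function $V$ has properties (a) and (b) of Theorem~\ref{thm:total}.
\end{lemma}
\begin{proof}
Property (a) follows from Observation~\ref{obs:flow}. For (b), let $z=s+s'$ and let $w$ be the diagonal of $z$. Then $V=1$ if and only if $z=ww^{\mathsf T}$ and the following conditions hold for every cell $(k,l)$.
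\begin{enumerate}[label=(\roman*)]
\item $\sum_\lambda w_{k,l,\lambda}=1$, and $z_{(k,l,\lambda),(k,l,\lambda')}=0$ whenever $\lambda\ne\lambda'$.
\item For every $c\in\F_3$,
\[
\sum_{\lambda:\,c_2=c}w_{k,l,\lambda}=\sum_{\lambda:\,c_1=c}w_{k,l+1,\lambda},\qquad
\sum_{\lambda:\,c_4=c}w_{k,l,\lambda}=\sum_{\lambda:\,c_3=c}w_{k+1,l,\lambda}.
\]
\item For every $e_0\in E$,
\[
\sum_{\lambda:\,e=e_0}w_{k,l,\lambda}=\one[a_k=e_0],\qquad
\sum_{\lambda:\,e'=e_0}w_{k,l,\lambda}=\one[b_l=e_0].
\]
\end{enumerate}
To see this, suppose $z=ww^{\mathsf T}$. Condition (i) says that each cell has exactly one state. Condition (ii) says that adjacent cells agree on their common flow value. Condition (iii) says that the states contain the players' shares.

Together (i)--(iii) have the form $\mathcal Lz=c_A(a)+c_B(b)$ for a fixed linear map $\mathcal L$ over $\F_2$. Their indicator is
\[
\mathrm{Lin}=\E_u\,(-1)^{u\cdot(\mathcal Ls+c_A(a))}\,(-1)^{u\cdot(\mathcal Ls'+c_B(b))},
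\]
which has weight at most $1$. Next put
\[
\psi(z)=\E_{u,u'}(-1)^{u^{\mathsf T}zu'+(u\cdot w)(u'\cdot w)}=2^{-\rank(z+ww^{\mathsf T})}.
\]
This equals $1$ if $z=ww^{\mathsf T}$, and lies in $[0,1/2]$ otherwise. For bits $b_1,b_2$ we have
\[
(-1)^{b_1b_2}=\tfrac12\bigl(1+(-1)^{b_1}+(-1)^{b_2}-(-1)^{b_1+b_2}\bigr).
\]
As $w$ is linear in $z$, it follows that $\psi$ has spectral norm at most $2$. Hence $\psi(s+s')$ has weight at most $2$, and we may take $V_j=\mathrm{Lin}\cdot\psi(s+s')^j$.
\end{proof}

We now show that a bounded number of functions of Bob's view have almost the same conditional expectations whether Alice holds a view of $\alpha$ or a view of $0$.

\begin{lemma}\label{lem:replace}
For all $J$ and $\eps'>0$, the following holds when $K$ is large enough. Let $\alpha\in E$, and let $(\beta_i,g_i)$ be a family of at most $J$ pairs, where $\ip\alpha{\beta_i}=0$ and $g_i$ maps views of $\beta_i$ to $[0,1]$. For a view $\zeta$ of $c\alpha$, with $c\in\F_3$, put
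\[
G_i(\zeta)=\E\bigl[g_i(\zeta')\mid\zeta\bigr],\qquad(\zeta,\zeta')\sim\cD(c\alpha,\beta_i).
\]
Then a uniform view $\zeta$ of $\alpha$ and a uniform view $\zeta^\circ$ of $0$ can be coupled so that
\[
\E\sum_i|G_i(\zeta)-G_i(\zeta^\circ)|\le\eps' .
\]
The same holds with the players exchanged.
\end{lemma}
\begin{proof}
Fix indices $i_1,\dots,i_r$, with repetitions allowed. Let $M_c$ be the mean of $\prod_jG_{i_j}$ over uniform views of $c\alpha$. By Claim~\ref{claim:moments}, it suffices to bound $|M_1-M_0|$ by a quantity that depends only on $r$ and $K$ and tends to $0$ as $K\to\infty$.

Choose a uniform sharing $a$ of $0$. Independently for each $j\le r$, choose a uniform sharing $b^j$ of $\beta_{i_j}$ and a uniform flow $(h^j,v^j)$ for $a,b^j$. Since $\sum_l\ip\alpha{b^j_l}=0$, there is a unique $\theta^j\in\F_3^{\Z_K}$ with $\theta^j_0=0$ and
\[
\theta^j_{l+1}-\theta^j_l=\ip\alpha{b^j_l}\qquad(l\in\Z_K).
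\]
For $\sigma\in\{0,1\}^{\Z_K}$ put
\[
a^\sigma_k=a_k+\sigma_k\alpha,\qquad h^{j,\sigma}_{k,l}=h^j_{k,l}+\sigma_k\theta^j_l .
\]
By \eqref{eq:flow}, $(h^{j,\sigma},v^j)$ is a flow for $a^\sigma,b^j$. For fixed $\sigma$ and $b^1,\dots,b^r$, these changes are translations. Hence $a^\sigma$ is a uniform sharing of $|\sigma|\alpha$, and the new flows are independent and uniform given the sharings. Set
\[
z_j(\sigma)=z(a^\sigma,b^j,h^{j,\sigma},v^j),\qquad
\Phi(\sigma)=\E_s\prod_{j=1}^rg_{i_j}\bigl(b^j,\,s+z_j(\sigma)\bigr).
\]
For each $\sigma$, the mean of $\Phi(\sigma)$ over the random sharings and flows is $M_{|\sigma|\bmod3}$.

Now fix the sharings and flows. The state of the cell $(k,l)$ depends on $\sigma$ only through the bit $\sigma_k$. So every coordinate of the vector $w$ is an affine function of $\sigma$ over $\F_2$, and $z_j(\sigma)=ww^{\mathsf T}$ has degree at most $2$. Proposition~\ref{prop:pet} gives
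\[
\bigl|\E_\sigma\,\omega^{|\sigma|}\Phi(\sigma)\bigr|\le\nu:=(1-2^{-d-1})^{K/2^d},\qquad d=d(r).
\]
Average this over the sharings and flows. Each residue of $|\sigma|$ modulo $3$ has probability within $2^{-K}$ of $1/3$, so
\[
|M_0+\omega M_1+\omega^2M_2|\le3\nu+9\cdot2^{-K}.
\]
The $M_c$ are real, so the square of the left side is $\frac12\sum_{c<c'}(M_c-M_{c'})^2$. This gives the required bound on $|M_1-M_0|$.

To exchange the players, use columns and the array $v$ in place of rows and the array $h$, and write $s=s'+z$ with $s'$ uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Let $Q=2^{2^t}$. Choose $K$ as in Lemma~\ref{lem:replace} for $J=Q\max\{|X|,|Y|\}$ and $\eps'=\eps/2$. By Lemma~\ref{lem:test}, only (c) remains.

Let $\Pi$ be a deterministic protocol of cost at most $t$ on $\cA\times\cB$. Let $\tau(\xi)$ list the bits that Alice would send, on input $\xi$, at all her nodes of the protocol tree. Define $\tau'(\eta)$ likewise for Bob. Each of $\tau,\tau'$ takes at most $Q$ values, and together they determine the output. We replace the two views in turn.

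\emph{Alice's view.} For each $x$, apply Lemma~\ref{lem:replace} to $\alpha(x)$ and the pairs
\[
\bigl(\beta(y),\ \zeta'\mapsto\one[\tau'(y,\zeta')=c']\bigr),
\]
where $(x,y)\in P$ and $c'$ is a value of $\tau'$. Call the resulting functions $G_{y,c'}$. Let $\cK_x$ be the randomized map that samples $\zeta$ given $\zeta^\circ$ under the coupling. For $(x,y)\in P$, compare the two laws
\begin{align}
&\bigl(\tau(x,\zeta),\ \tau'(y,\zeta')\bigr), &&(\zeta,\zeta')\sim\cD(\alpha(x),\beta(y)),\label{eq:real}\\
&\bigl(\tau(x,\cK_x\zeta^\circ),\ \tau'(y,\zeta')\bigr), &&(\zeta^\circ,\zeta')\sim\cD(0,\beta(y)).\label{eq:half}
\end{align}
With expectations taken under the coupling, they give the pair $(c,c')$ the probabilities
\[
\E\bigl[\one[\tau(x,\zeta)=c]\,G_{y,c'}(\zeta)\bigr]\qquad\text{and}\qquad
\E\bigl[\one[\tau(x,\zeta)=c]\,G_{y,c'}(\zeta^\circ)\bigr].
\]
Summing the absolute differences over $c,c'$ shows that the laws are within $\eps/2$ in $\ell_1$.

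\emph{Bob's view.} For each $y$, apply the exchanged form of the lemma to $\beta(y)$ and the pairs
\[
\bigl(0,\ \zeta^\circ\mapsto\Pr[\tau(x,\cK_x\zeta^\circ)=c]\bigr),
\]
over all $x\in X$ and all values $c$ of $\tau$. This gives a randomized map $\cK'_y$ from views of $0$ to views of $\beta(y)$. By the same computation, \eqref{eq:half} is within $\eps/2$ of the law
\begin{equation}\label{eq:fake}
\bigl(\tau(x,\cK_x\zeta^\circ),\ \tau'(y,\cK'_y\zeta'^\circ)\bigr),\qquad(\zeta^\circ,\zeta'^\circ)\sim\cD(0,0).
\end{equation}

Suppose now that $F$ has a protocol of error $\delta$ and cost $\RC_\delta(F)\le t$. On input $(x,y)\in P$, the players draw its public coins, which fixes a deterministic protocol $\Pi$. They also draw $(\zeta^\circ,\zeta'^\circ)\sim\cD(0,0)$ publicly. They apply the maps $\cK_x,\cK'_y$ belonging to $\Pi$, and run $\Pi$ on the resulting inputs. This uses no extra communication.

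For each $\Pi$, the laws \eqref{eq:real} and \eqref{eq:fake} are within $\eps$. Every input generated in \eqref{eq:real} has $V=1$, and hence $F=f(x,y)$. So the new protocol computes $f$ with error at most $\delta+\eps$.
\end{proof}

\section{Lower Bounding Randomized Communication Complexity}

We first construct the partial function to which Theorem~\ref{thm:total} will be applied. Let $m$ be large, and put
\[
L=m^4,\qquad N=\lceil e^{2m^2}\rceil,\qquad\Omega_L=\{\pm1\}^L .
\]
For $p,p'\in\Omega_L$ define
\[
g(p,p')=\frac{\ip p{p'}}{m^3},\qquad\kappa(p,p')=\prod_{k=1}^L\Bigl(1+\frac{p_kp'_k}m\Bigr).
\]
For $b\in\{0,1\}$, let $W_b$ be the event $|g-b|\le1/10$. Put $U=\kappa\one_{W_1}-\one_{W_0}$.

In the notation of Theorem~\ref{thm:coin}, $g$ has mean $0$ under $\Pr_0$ and mean $1$ under $\Pr_{1/m}$. Its variance is at most $m^{-2}$ in both cases. Also $\E\kappa^2=(1+m^{-2})^L\le e^{m^2}$ under the uniform distribution. With Chebyshev's inequality, this gives the following.

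\begin{observation}\label{obs:windows}
Both $\Pr_0[W_0]$ and $\Pr_{1/m}[W_1]$ are at least $1-100/m^2$. Under the uniform distribution, $\E U^2\le e^{m^2}+1$.
\end{observation}

Fix $T=\lfloor c_0m^2\rfloor$, where $0<c_0\le1/4$ is an absolute constant with $C_0\sqrt{c_0}\le1/20$. For finite lists $A,B$ of points of $\Omega_L$, let
\[
\val(A,B)=\max_\Pi\ \E_{p\in A,\,p'\in B}\bigl[U(p,p')\,\Pi\bigr].
\]
Here $\Pi$ ranges over deterministic $T$-bit alternating protocols whose inputs are the positions in the two lists. We regard $\Omega_L$ itself as a list. The next lemma is a version for protocols of the sampling theorem of Alon, Fernandez de la Vega, Kannan and Karpinski~\cite{AFKK}.

\begin{lemma}\label{lem:sample}
If $A$ and $B$ are independent lists of $N$ independent uniform points, then
\[
\E\val(A,B)\le\val(\Omega_L,\Omega_L)+o(1)\qquad(m\to\infty).
\]
\end{lemma}
\begin{proof}
Fix $B$, and write $A=(p_1,\dots,p_N)$. For a strategy $\mathsf b$ of Bob and a transcript $\pi\in\{0,1\}^T$, let $B^{\mathsf b}_\pi$ be the set of his inputs consistent with $\pi$. Put
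\[
u^{\mathsf b}_\pi(p)=\E_{p'\in B}\bigl[U(p,p')\,\one[p'\in B^{\mathsf b}_\pi]\bigr].
\]
Alice's behaviour on one input determines a set of accepting transcripts consistent with it. Let $H(u)$ be the maximum of $\sum_\pi u_\pi$ over these sets. Then $H$ is $2^{T/2}$-Lipschitz, and optimizing Alice's behaviour on each input gives
\[
\val(A,B)=\max_{\mathsf b}\frac1N\sum_iH(u^{\mathsf b}(p_i)),\qquad
\val(\Omega_L,B)=\max_{\mathsf b}\E_pH(u^{\mathsf b}(p)).
\]
By the usual symmetrization with an independent copy of $A$, followed by Theorem~\ref{thm:maurer},
\begin{align*}
\E_A\val(A,B)-\val(\Omega_L,B)
&\le2\,\E\max_{\mathsf b}\frac1N\sum_i\epsilon_iH(u^{\mathsf b}(p_i))\\
&\le3\cdot2^{T/2}\sum_\pi\E\,\E_{p'\in B}\Bigl|\frac1N\sum_i\epsilon_{i\pi}U(p_i,p')\Bigr|\\
&\le3\cdot2^{3T/2}\Bigl(\frac1N\,\E_{p\in\Omega_L,\,p'\in B}\,U^2\Bigr)^{1/2}.
\end{align*}
Average over $B$, using Jensen's inequality. Then apply the same argument, with the players exchanged, to $\val(\Omega_L,B)$. The total error is at most $6\cdot2^{3T/2}\sqrt{(e^{m^2}+1)/N}$, which is $o(1)$ because $T\le m^2/4$.
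\end{proof}

For a list $p_1,\dots,p_N$ and a set $S\subseteq[N]$, write $p_S$ for the coordinatewise product of the $p_i$ with $i\in S$.

\begin{lemma}\label{lem:base}
For large $m$ there are lists $A=(p_1,\dots,p_N)$ and $B=(p'_1,\dots,p'_N)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|g(p_S,p'_{S'})|\le3\sqrt{|S|+|S'|}$ for all nonempty $S,S'\subseteq[N]$.
\item The partial function defined by $f(i,j)=b$ if $(p_i,p'_j)\in W_b$ has $\RC_{2/5}(f)=\Omega(m^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the lists at random. For nonempty $S,S'$ with $|S|+|S'|=r$, the points $p_S,p'_{S'}$ are independent and uniform. By Hoeffding's inequality, (i) fails for this pair with probability at most $2e^{-9rm^2/2}$. There are at most $(2N)^r$ such pairs. Summing over $r\ge2$, we see that (i) fails with probability $o(1)$.

For (ii), define
\begin{align*}
\mathrm{wt}&=\E_{A\times B}\bigl[\kappa\one_{W_1}+\one_{W_0}\bigr],\\
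\mathrm{err}&=\min_\Pi\E_{A\times B}\bigl[\kappa\one_{W_1}(1-\Pi)+\one_{W_0}\Pi\bigr]
=\E_{A\times B}\bigl[\kappa\one_{W_1}\bigr]-\val(A,B),
\end{align*}
where $\Pi$ again ranges over deterministic $T$-bit alternating protocols. Theorem~\ref{thm:coin} and Observation~\ref{obs:windows} give $\val(\Omega_L,\Omega_L)\le1/20+100/m^2$. Hence, by Lemma~\ref{lem:sample},
\[
\E\,\mathrm{err}\ge\tfrac{19}{20}-o(1),\qquad\E\,\mathrm{wt}\le2 .
\]
The protocol that always accepts shows that $\mathrm{err}\le1$. Therefore
\[
\E\Bigl[\bigl(\mathrm{err}-\tfrac25\mathrm{wt}\bigr)\,\one[\text{(i) holds}]\Bigr]\ge\tfrac3{20}-o(1)>0 .
\]
So some pair of lists satisfies both (i) and $\mathrm{err}>\frac25\mathrm{wt}$. A randomized $T$-bit alternating protocol for $f$ with error $2/5$ would give $\mathrm{err}\le\frac25\mathrm{wt}$, by averaging over its coins. Thus $\RC_{2/5}(f)>(T-2)/2$.
\end{proof}

It remains to remove the promise and pass to an xor function.

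\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the lists and the function $f$ from Lemma~\ref{lem:base}. Apply Theorem~\ref{thm:total} to the domain of $f$, with $X=Y=[N]$, $t=m^2$ and $\eps=1/15$. The resulting total function $F$ on $\cA\times\cB$ satisfies
\[
\RC(F)\ge\min\{m^2,\RC_{2/5}(f)\}=\Omega(m^2).
\]

Identify the elements of $\F_2^{\cA}\times\F_2^{\cB}$ with pairs of subsets $S\subseteq\cA$, $S'\subseteq\cB$. Define
\[
\varphi(S,S')=\begin{cases}F(\xi,\eta)&\text{if }S=\{\xi\}\text{ and }S'=\{\eta\},\\0&\text{otherwise.}\end{cases}
\]
Giving Alice $(\{\xi\},\emptyset)$ and Bob $(\emptyset,\{\eta\})$ exhibits $F$ as a submatrix of the xor function of $\varphi$. This proves the communication lower bound.

We approximate $\varphi$ by a product of three functions. Note that for any $\pm1$-valued function $A$ on $\cA$, the map $S\mapsto A(S):=\prod_{\xi\in S}A(\xi)$ is a character, and likewise on $\cB$.

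First, write the matrix $V_4$ of Theorem~\ref{thm:total}(b) as $\sum_ic_iA_i(\xi)B_i(\eta)$, with $\sum_i|c_i|\le16$. Put
\[
\Psi_1(S,S')=\sum_ic_iA_i(S)B_i(S').
\]
Its spectral norm, and hence its absolute value, is at most $16$.

Second, put
\[
\Psi_2(S,S')=\frac1{m^3}\sum_{k=1}^L\ \prod_{\xi\in S}(p_{x_\xi})_k\prod_{\eta\in S'}(p'_{y_\eta})_k .
\]
Its spectral norm is at most $L/m^3=m$. If $|S|$ is odd, then cancelling repeated values of $x_\xi$ in pairs leaves a nonempty subset of $[N]$ of size at most $|S|$. The same holds for $S'$. So Lemma~\ref{lem:base}(i) gives $|\Psi_2|\le3\sqrt{|S|+|S'|}$ whenever both sizes are odd.

Third, put
\[
\Psi_3(S,S')=\one\bigl[\,|S|\text{ and }|S'|\text{ are odd}\,\bigr]\cdot20^{\,2-|S|-|S'|}.
\]
The indicator has spectral norm $1$. So does the Riesz product $20^{-|S|-|S'|}$, which has nonnegative Fourier coefficients and equals $1$ at the origin. Thus $\Psi_3$ has spectral norm at most $400$.

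The product $\Psi=\Psi_1\Psi_2\Psi_3$ has spectral norm at most $6400m$. We check its error in four cases.
\begin{itemize}
\item If $|S|$ or $|S'|$ is even, then $\Psi=\varphi=0$.
\item If both sizes are odd and $r=|S|+|S'|\ge4$, then $\varphi=0$ and $|\Psi|\le48\sqrt r\cdot20^{2-r}\le0.24$.
\item If $(S,S')=(\{\xi\},\{\eta\})$ and $V(\xi,\eta)=0$, then $\varphi=0$ and $|\Psi|\le3\sqrt2/16<1/3$.
\item If $(S,S')=(\{\xi\},\{\eta\})$ and $V(\xi,\eta)=1$, then $(x_\xi,y_\eta)$ lies in the domain of $f$. Here $\Psi=g(p_{x_\xi},p'_{y_\eta})$, which is within $1/10$ of $f(x_\xi,y_\eta)=\varphi(S,S')$.
\end{itemize}
Hence $\|\widehat\varphi\|_{1,1/3}\le6400m$.
\end{proof}

\end{document}
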